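# Interlacing of charmed meson spectra and saturation of the configurational entropy in 4-flavor AdS/QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses of heavier $D^0$, $D^*$, $\eta_c$, and $\chi_{c1}$ resonances have been estimated by extrapolating polynomial fits of the differential configurational entropy (DCE) in 4-flavor AdS/QCD. Two exact results are proved here for the same model. First, the excited pseudoscalar masses interlace the axial-vector masses, at every excitation level and for all values of the model parameters. Measured masses therefore confine unmeasured ones without any fit. The $\chi_{c1}$ data used in the DCE analysis place $\eta_c(3S)$ between 3872 and 4147 MeV and $\eta_c(4S)$ between 4147 and 4286 MeV. The first window contains the LHCb state $\eta_c(3945)$, whereas both DCE extrapolations lie outside their windows. Second, the DCE of all four families converges to a common explicit limit, with error $O(\ln^2 n/n)$ in the principal quantum number $n$. Polynomial DCE-Regge trajectories can thus hold only over a finite range.

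## I. Introduction

The differential configurational entropy (DCE) measures how a localized energy density is distributed among its Fourier modes [1]. It was brought into AdS/QCD in Ref. [2], and it now underlies a hybrid method of hadron spectroscopy. The DCE of a few known states is computed numerically and fitted twice, against the principal quantum number $n$ and against the measured squared masses. These fits are the DCE-Regge trajectories of the first and second kinds, and their extrapolation yields the masses of heavier resonances. Recent applications can be found in Refs. [3, 4].

Bernardini, de Paula, and da Rocha [5] applied this method to the $D^0$, $D^*$, $\eta_c$, and $\chi_{c1}$ families, within the 4-flavor AdS/QCD model of Chen and Huang [6]. They obtained linear trajectories for the first three families and quadratic ones for the last, and estimated nine new masses. Among them are 4190 MeV for $\eta_c(3S)$ and 4668 MeV for $\eta_c(4S)$.

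The appeal of the method is that it starts from measured masses. However, the error of the extrapolation is uncontrolled, and the polynomial form of the trajectories is assumed. Numerical studies find a DCE that grows with $n$ in soft-wall models [7], and one that grows and then declines in a wall-like potential [8]. To our knowledge, its large-$n$ behavior has not been derived.

In this work both the mass constraints and the asymptotic trajectories are derived from the equations of motion. For charmonium, the main result reads

$$
m_{(\chi_{c1})_{n-1}}\;\le\; m_{\eta_c(nS)}\;\le\; m_{(\chi_{c1})_{n}},\qquad n\ge2, \tag{1}
$$

and the same ordering holds in every flavor channel. It is valid for any quark masses, dilaton scale, and infrared cutoff.

Equal asymptotic Regge slopes for the pseudoscalar and axial-vector towers are known in other holographic models [9]. Level-ordering theorems are known for nonrelativistic potentials, and we borrow from Baumgartner, Grosse, and Martin [10] the idea of combining a factorization with a comparison of potentials. We are not aware of an earlier interlacing theorem for these holographic towers.

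Sec. II presents the model, proves the interlacing, and applies it to heavy-light and charmonium-like mesons. Sec. III derives the large-$n$ form of the DCE-Regge trajectories. Sec. IV collects the conclusions and the limitations.

## II. 4-flavor AdS/QCD

The model of Refs. [5, 6] is defined on the slice $0<z\le z_m$ of AdS$_5$, with dilaton $x=\mu^2z^2$. The scalar vacuum expectation values are

$$
v_q(z)=\frac{\sqrt\pi}{2}M_q\,z\,U(x),\qquad U(x)\equiv U\!\left(\tfrac12,0,x\right),\qquad q=\ell,s,c, \tag{2}
$$

where $U$ is the Tricomi function. All the $v_q$ have the same shape. Hence a constant rotation diagonalizes the flavor mass matrices, and each channel is described by

$$
w(z)=\frac{e^{-x}}{z},\qquad \beta(z)=\kappa\,U(x)^2. \tag{3}
$$

The constant $\kappa$ depends on the channel and is positive in all cases considered here.

The transverse vector ($V$) and axial-vector ($A$) modes satisfy [6]

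$$
-(w\psi')'+w\beta\psi=m^2w\psi,\qquad \psi(0)=0,\quad\psi'(z_m)=0, \tag{4}
$$

where a prime denotes $d/dz$. The pseudoscalar field $\Pi$ mixes with the longitudinal axial field $\varphi$:

$$
(w\varphi')'=w\beta(\varphi-\Pi),\qquad m^2\varphi'=\beta\Pi',\qquad \varphi(0)=\Pi(0)=\varphi'(z_m)=0. \tag{5}
$$

The function $\beta$ in Eq. (5) is that of the axial-vector channel with the same flavor.

The system (5) decouples in a standard way [11]. Let $y=w\varphi'$ and $W=1/(w\beta)$. Then $Wy'=\varphi-\Pi$, and one more derivative gives

$$
-(Wy')'+W\beta y=m^2Wy,\qquad (Wy')(0)=0,\quad y(z_m)=0. \tag{6}
$$

Conversely, a solution of (6) gives a solution of (5) through $\varphi=\int_0^z y/w$ and $\Pi=m^2\int_0^zWy$.

The masses obtained from (4) and (6) are denoted, in increasing order, by $m_{V,j}$, $m_{A,j}$, and $m_{P,j}$, with $j\ge1$. For the transverse modes, $n=j$. For the pseudoscalars, $n=j+1$, since Ref. [6] obtains the pseudo-Goldstone ground state separately, from a different condition at the wall.

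Two properties of the background are needed. Kummer's transformation $U(\frac12,0,x)=xU(\frac32,2,x)$ and the usual integral representation give

$$
U(x)=\left\langle (x+s)^{-1/2}\right\rangle,\qquad \langle F\rangle\equiv\frac1{\Gamma(3/2)}\int_0^\infty F(s)\,s^{1/2}e^{-s}\,ds. \tag{7}
$$

Define

$$
\theta=\frac1\beta,\qquad r=-\frac{2xU_x}{U}=\frac{\langle x(x+s)^{-3/2}\rangle}{\langle (x+s)^{-1/2}\rangle}\in(0,1). \tag{8}
$$

Then $z\theta'=2r\theta>0$. The Cauchy–Schwarz inequality applied to (7) gives $3U_x^2\le UU_{xx}$, which means $\theta_{xx}\le0$. Since $w\theta'=2\mu^2e^{-x}\theta_x$, the first property follows:

$$
\theta'>0,\qquad (w\theta')'\le0. \tag{9}
$$

Kummer's equation $xU_{xx}=xU_x+U/2$ becomes

$$
zr'=r(r+2)-2x(1-r). \tag{10}
$$

The function $K=zr'$ therefore obeys $zK'=2(1+r+x)K-4x(1-r)$ for all $z>0$. If $K\le0$ at some point, $K$ would decrease strictly from there on. Then $r\to-\infty$, contradicting (8). Hence $r'>0$.

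Now introduce

$$
\xi=\int_0^z\sqrt\beta\,dz,\qquad \omega=w\sqrt\beta,\qquad S=-\frac{\dot\omega}{\omega}=\frac{\sqrt\theta}{z}\,(1+r+2x)>0, \tag{11}
$$

where a dot denotes $d/d\xi$, and let $\xi_m=\xi(z_m)$. Using (10) at each differentiation, one finds

$$
\frac{dS}{d\theta}=\frac{2x+1+r-1/(2r)}{z\sqrt\theta},\qquad
z\frac{d}{dz}\frac{dS}{d\theta}=\frac{zr'+r(1-r)}{2r^2z\sqrt\theta}>0. \tag{12}
$$

This is the second property: $S$ is a strictly convex function of $\theta$.

### A. Interlacing of the pseudoscalar and axial-vector mass spectra

**Theorem 1.** *For all $\mu,\kappa,z_m>0$ and every $j\ge1$,*

$$
m_{A,j}\le m_{P,j}\le m_{A,j+1}. \tag{13}
$$

To prove it, replace $m^2$ by a parameter $\lambda>0$ and put $h=\lambda\theta-1$, which increases with $z$. Eqs. (4) and (6) become

$$
\frac{d}{d\xi}(\omega\dot\psi)+\omega h\psi=0,\qquad
\frac{d}{d\xi}\left(\frac{\dot y}{\omega}\right)+\frac h\omega\,y=0. \tag{14}
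$$

Their quadratic forms are

$$
Q_A[\psi]=\int\omega\,(\dot\psi^2-h\psi^2)\,d\xi,\qquad
Q_P[y]=\int\frac{\dot y^2-hy^2}{\omega}\,d\xi. \tag{15}
$$

Trial functions are free at the wall for $Q_A$ and vanish there for $Q_P$. The conditions at $z=0$ select the Friedrichs realization of each problem, so two standard facts apply [12].

- **Oscillation.** If $\lambda>m_j^2$, a nonzero solution obeying the wall condition has at least $j$ zeros in $(0,\xi_m)$.
- **Min–max.** If $Q\le0$ on $j$ nonzero trial functions with non-overlapping supports, then $m_j^2\le\lambda$.

All trial functions below vanish near $z=0$, so that no ultraviolet boundary terms occur.

*Lower bound.* Take $\lambda>m_{P,j}^2$, and let $y\not\equiv0$ solve the second equation in (14) with $y(\xi_m)=0$. Counting the wall, $y$ has at least $j+1$ zeros. By Rolle's theorem, $\zeta=\dot y/\omega$ has zeros $\xi_1<\dots<\xi_j<\xi_m$, each lying between two consecutive zeros of $y$.

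Choose the sign of $y$ so that it is positive between its two zeros around $\xi_1$. At the left one $\zeta>0$, while $\zeta(\xi_1)=0$. Since $\dot\zeta=-hy/\omega$, the function $h$ is positive somewhere before $\xi_1$. Thus $h>0$ on all of $[\xi_1,\xi_m]$.

On this interval $\frac{d}{d\xi}(\omega\dot\zeta/h)+\omega\zeta=0$. The function $u=\zeta/\sqrt h$ then satisfies

$$
\frac{d}{d\xi}(\omega\dot u)+\omega(h-J)u=0,\qquad
J=\frac{3\dot h^2}{4h^2}-\frac1{2\omega h}\frac{d}{d\xi}(\omega\dot h). \tag{16}
$$

As $\omega\dot h=\lambda w\theta'$, Eq. (9) gives $J\ge0$. At the wall $\dot\zeta=0$, so $u\dot u=-\dot hu^2/(2h)\le0$ there.

Restrict $u$ to each of the $j$ intervals $[\xi_1,\xi_2],\dots,[\xi_j,\xi_m]$ and extend it by zero. Integration by parts gives, for each piece,

$$
Q_A=-\int\omega Ju^2\,d\xi+\big[\omega u\dot u\big]\le0. \tag{17}
$$

Hence $m_{A,j}^2\le\lambda$. Letting $\lambda\downarrow m_{P,j}^2$ proves the first inequality in (13).

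*Upper bound.* Take $\lambda>m_{A,j+1}^2$. The aim is to construct a $\lambda$-dependent Darboux transformation whose errors have a definite sign.

By (12), $S^2/4-h$ has a positive second derivative with respect to $\theta$. It tends to $+\infty$ as $z\to0$. It also does so as $z\to\infty$, because $S^2/4\ge\mu^4z^2\theta$. It therefore has a unique, nondegenerate minimum at some $z_0\in(0,\infty)$, which may lie beyond the wall.

Label values at $z_0$ by a subscript $0$, put $\Delta=h_0-S_0^2/4$, and define

$$
\tau=\frac S2+\operatorname{sgn}(z_0-z)\sqrt{\frac{S^2}4-h+\Delta}. \tag{18}
$$

The radicand is nonnegative and its only zero is a double one, so $\tau$ is smooth. It satisfies

$$
\tau^2-S\tau+h=\Delta. \tag{19}
$$

The function $\tau$ is positive. This is clear for $z\le z_0$, and for $z>z_0$ it follows from $h>h_0>\Delta$.

It is also nonincreasing. For a constant $c>0$, the function

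$$
\Gamma_c(\theta)=c^2-cS(\theta)+\lambda\theta-1-\Delta
$$

is concave by (12), and $\Gamma_c(\theta_0)=(c-S_0/2)^2\ge0$. At a given point choose $c=\tau$, so that $\Gamma_c(\theta)=0$. Concavity then gives $(\theta_0-\theta)\,\partial_\theta\Gamma_c(\theta)\ge0$. Differentiating (19) yields

$$
(2\tau-S)\,\dot\tau=-\dot\theta\;\partial_\theta\Gamma_c(\theta)\big|_{c=\tau}. \tag{20}
$$

Since $\dot\theta>0$ and $2\tau-S$ has the sign of $\theta_0-\theta$, it follows that $\dot\tau\le0$.

Now let $\tilde\psi$ solve

$$
\frac{d}{d\xi}(\omega\dot{\tilde\psi})+\omega(h-\dot\tau)\tilde\psi=0,\qquad
\tilde\psi(\xi_m)=1,\quad\dot{\tilde\psi}(\xi_m)=0. \tag{21}
$$

The axial-vector solution with the same data at the wall has at least $j+1$ zeros in $(0,\xi_m)$. Because $h-\dot\tau\ge h$, Sturm's comparison theorem shows that $\tilde\psi$ has at least as many.

Define $\tilde y=\omega(\dot{\tilde\psi}-\tau\tilde\psi)$. Eqs. (19) and (21), with $\dot\omega=-S\omega$, give successively

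$$
\dot{\tilde y}=-\tau\tilde y-\Delta\,\omega\tilde\psi,\qquad
\frac{d}{d\xi}\left(\frac{\dot{\tilde y}}{\omega}\right)+\frac{h+\dot\tau}{\omega}\,\tilde y=0. \tag{22}
$$

At consecutive zeros of $\tilde\psi$, the value $\tilde y=\omega\dot{\tilde\psi}$ alternates in sign. It is positive at the last such zero, whereas $\tilde y=-\omega\tau<0$ at the wall. Thus $\tilde y$ has at least $j+1$ zeros in $(0,\xi_m)$.

Its restrictions to $j$ intervals between consecutive zeros are pseudoscalar trial functions. By (22), each of them has

$$
Q_P=\int\frac{\dot\tau}{\omega}\,\tilde y^2\,d\xi\le0. \tag{23}
$$

Hence $m_{P,j}^2\le\lambda$. Letting $\lambda\downarrow m_{A,j+1}^2$ completes the proof. ∎

The numerical spectra published in Ref. [6] provide an independent check, shown in Table I. All thirteen excited pseudoscalar levels are ordered as in (13). One lies only 8 MeV below its upper bound, so a parameter-free upper bound cannot be much stronger.

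| Families | Model masses (MeV) |
|---|---|
| $a_1$, $\pi$ | 1222, **1446**, 1468, **1649**, 1685, **1835**, 1892, **2021**, 2111 |
| $K_1$, $K$ | 1328, **1546**, 1557, **1743**, 1763, **1925** |
| $f_1$, $\eta$ | 1369, **1585**, 1593, **1779**, 1796, **1962**, 1998, **2148**, 2214 |
| $D_1$, $D^0$ | 2615, **2778** |
| $\chi_{c1}$, $\eta_c$ | 3464, **3641**, 3808 |

*Table I. Axial-vector and excited pseudoscalar (bold) masses, taken from Table II of Ref. [6].*

The growth of the masses can also be bounded. With $\Psi=\sqrt w\,\psi$, the numerator of the Rayleigh quotient of (4) is

$$
\int_0^{z_m}\left[\Psi'^2+\left(\frac3{4z^2}+\mu^4z^2+\beta\right)\Psi^2\right]dz+\left(\frac1{2z_m}+\mu^2z_m\right)\Psi(z_m)^2 .
$$

For a lower bound, drop the terms containing $\mu$ explicitly and use $\beta\ge\beta(z_m)$. For an upper bound, impose $\Psi(z_m)=0$ and use $\mu^4z^2+\beta\le\mu^4z_m^2+\beta(0)$. If $\gamma_{\nu,j}$ is the $j$-th positive zero of the Bessel function $J_\nu$, the min–max principle gives

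$$
\frac{\gamma_{0,j}^2}{z_m^2}+\beta(z_m)\;\le\; m_{V/A,j}^2\;\le\;\frac{\gamma_{1,j}^2}{z_m^2}+\mu^4z_m^2+\beta(0). \tag{24}
$$

Since $\gamma_{\nu,j}=\pi j+O(1)$, Eqs. (13) and (24) imply, for all four families,

$$
m_n=\frac{\pi n}{z_m}+O(1). \tag{25}
$$

### B. Spectroscopy of heavy-light mesons with charm

In the $c\bar u$ channels, $\kappa_{V}=\frac\pi4g_5^2(M_c-M_\ell)^2$ and $\kappa_{A}=\frac\pi4g_5^2(M_c+M_\ell)^2$, where $g_5=2\pi$. Comparing the Rayleigh quotients of (4) gives $m_{V,j}\le m_{A,j}\le\sqrt{\kappa_A/\kappa_V}\,m_{V,j}$. Theorem 1 then links the $D^0$ and $D^*$ families:

$$
m_{(D^*)_{n-1}}\le m_{(D_1)_{n-1}}\le m_{(D^0)_n}\le m_{(D_1)_n}\le\frac{M_c+M_\ell}{M_c-M_\ell}\,m_{(D^*)_n},\qquad n\ge2. \tag{26}
$$

Only the last inequality involves parameters. With $M_c=1200$ MeV and $M_\ell=140$ MeV [6], the $D^*$ masses 2627 and 2781 MeV confine $(D^0)_3$ to 2627–3516 MeV. This is compatible with its assignment to the state at 3214 MeV in Ref. [5].

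Eq. (26) also requires the first axial-vector state to lie below $D(2550)^0$, as $D_1(2420)$ does. With the assignments of Ref. [5], the second one must lie between 2549 and 3214 MeV.

### C. Spectroscopy of charmonium-like resonances

For charmonium, Theorem 1 is Eq. (1). Table II gives the resulting windows for two choices of the $\chi_{c1}$ tower. Tower I is that of Ref. [5], namely $\chi_{c1}(1P)$, $\chi_{c1}(3872)$, $\chi_{c1}(4140)$, $\chi_{c1}(4274)$, and $\chi_{c1}(4685)$ [13]. Tower II also includes the $\chi_{c1}(4010)$ observed by LHCb [14]. No pseudoscalar mass is used as input.

| State | Window, tower I | Window, tower II | DCE extrapolation [5] | Experiment |
|---|---|---|---|---|
| $\eta_c(2S)$ | 3511–3872 | 3511–3872 | input | $3637.7\pm0.9$ |
| $\eta_c(3S)$ | 3872–4147 | 3872–4013 | 4190 | $3945^{+28}_{-17}{}^{+37}_{-28}$ (candidate) |
| $\eta_c(4S)$ | 4147–4286 | 4013–4147 | 4668 | none |
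| $\eta_c(5S)$ | 4286–4684 | 4147–4286 | none | none |
| $\eta_c(6S)$ | $\ge4684$ | 4286–4684 | none | none |

*Table II. Masses in MeV. The endpoints are rounded central values of the $\chi_{c1}$ masses, whose experimental errors are below 20 MeV.*

The measured $\eta_c(2S)$ lies in its window. So does $\eta_c(3945)$, for which LHCb determined $J^{PC}=0^{-+}$ and suggested the $\eta_c(3S)$ assignment [14]. That assignment is not settled, but the quark-model values 4064 MeV, quoted in Ref. [14], and 4085 MeV [15] also lie in the tower I window.

Both DCE extrapolations lie above their windows, the second by about 380 MeV. Hence no choice of parameters lets the model reproduce both the $\eta_c$ and the $\chi_{c1}$ tables of Ref. [5]. (The text of that paper also quotes 4126.97 MeV for $\eta_c(3S)$. This is the number it computes for $(D^0)_5$, and its $\eta_c$ trajectories give 4190.57 MeV.)

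The discrepancy has a simple origin. With only two input states, the composition of the two linear DCE fits is the straight line through the two measured squared masses, whatever the DCE values are. The $\eta_c$ extrapolation therefore retains no information from the equations of motion.

The upper limits in Table II remain valid if further members of the $\chi_{c1}$ tower are found, since adding a state can only lower the $j$-th mass. If a listed state is exotic and lies outside the tower, the windows must be recomputed without it.

Since $\kappa$ is arbitrary, the theorem also covers a bottom quark with the profile (2). The known masses [13] obey it, as $\eta_b(2S)$ at 9999 MeV lies between $\chi_{b1}(1P)$ at 9893 MeV and $\chi_{b1}(2P)$ at 10255 MeV. The next window places $\eta_b(3S)$ between 10255 and 10513 MeV.

## III. DCE of highly excited $D^0$, $D^*$, $\eta_c$, and $\chi_{c1}$ resonances

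Let $\rho(z)=T_{00}(z)$ be the energy density of one mode. The normalization of the modal fraction cancels when it is divided by its supremum, so the definition used in Ref. [5] reads

$$
F(q)=\int_0^{z_m}\rho(z)\,e^{-iqz}dz,\qquad \hat g=\frac{|F|^2}{\sup|F|^2},\qquad
{\rm DCE}=-\int_{-\infty}^\infty\hat g\ln\hat g\,dq. \tag{27}
$$

Integrating only over $q>0$ would halve the result.

Take a real mode at rest, with time dependence $\cos mt$, and work to quadratic order in its amplitude. Up to constant factors, the transverse and pseudoscalar energy densities are

$$
\begin{aligned}
\rho_{V/A}&=z^3w\left[m^2\psi^2\sin^2mt+(\psi'^2+\beta\psi^2)\cos^2mt\right],\\
\rho_P&=z^3w\left\{m^2\left[\varphi'^2+\beta(\varphi-\Pi)^2\right]\sin^2mt+\beta\Pi'^2\cos^2mt\right\}\\
&=m^2z^3W\left[(y'^2+\beta y^2)\sin^2mt+m^2y^2\cos^2mt\right].
\end{aligned} \tag{28}
$$

Different authors remove the time dependence in different ways. These choices are covered by

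$$
\rho=z^3\,\Omega\left[a\,m^2f^2+b\,(f'^2+\beta f^2)\right],\qquad(\Omega,f)=(w,\psi)\ \text{or}\ (W,y), \tag{29}
$$

with fixed real constants $(a,b)\neq(0,0)$. The time average has $a=b$, as in Ref. [8]. The relative sign used for scalar modes in Ref. [7] corresponds to $a=-b$.

Put $\alpha_0=(a+b)/2$, $\alpha_{\pm1}=(a-b)/4$, $\alpha=\max_l|\alpha_l|$, and $p_l=\alpha_l^2/\alpha^2$. Define also the function and the pure number

$$
g(q)=\left|4\int_0^1s^3e^{-iqs}ds\right|^2,\qquad \mathcal S=-\int_{-\infty}^\infty g\ln g\,dq. \tag{30}
$$

**Theorem 2.** *For fixed $\mu,\kappa,z_m>0$ and fixed $(a,b)$, each of the four families satisfies*

$$
{\rm DCE}(n)=\frac1{z_m}\sum_{l=-1}^{1}p_l\left(\mathcal S-\frac{32\pi}{7}\ln p_l\right)+O\!\left(\frac{\ln^2n}{n}\right), \tag{31}
$$

*where $0\ln0=0$. The limit is $\mathcal S/z_m$ for $a=b$ and $2\mathcal S/z_m$ for $a=-b$.*

In the proof we use units with $z_m=1$. The mass $m$ is large, and $C$ denotes constants independent of $m$.

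### A. Energy density of highly excited modes

Let $k=\Omega'/(2\Omega)$. For $\Omega=w$ one has $k=-1/(2z)-\mu^2z$, and for $\Omega=W$ one has $k=1/(2z)+\mu^2z+r/z$. By Kummer's equation, the inequality $3U_x^2\le UU_{xx}$ reads $3r^2\le2x(1-r)$, so $r\le\mu z$. Eq. (10) gives $0<zr'<3$. Consequently, in both cases,

$$
|k|\le\frac1{2z}+C,\qquad|k'|\le\frac C{z^2},\qquad\beta+|\beta'|\le C. \tag{32}
$$

The mode equation for $Z=\sqrt\Omega\,(f-if'/m)$ is

$$
Z'=imZ+k\bar Z-\frac{i\beta}m\operatorname{Re}Z. \tag{33}
$$

On $[1/m,1]$ put $Y=Z+k\bar Z/(2im)$. There $|k|/(2m)\le1/2$, so $|Y|$ and $|Z|$ are comparable. The term $k\bar Z$ cancels in the equation for $Y$, leaving

$$
|Y'-imY|\le\frac{C\,|Y|}{mz^2}.
$$

Normalize the mode by $|Y(1)|=1$, which does not affect the DCE. Gronwall's inequality gives, for some real phase $\delta$,

$$
Z=e^{i(mz+\delta)}+O\!\left(\frac1{mz}\right),\qquad\frac1m\le z\le1. \tag{34}
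$$

For $z<1/m$, Eq. (33) gives $|(\ln|Z|^2)'|\le1/z+C$, and hence $|Z|^2\le C/(mz)$.

In terms of $Z$, Eq. (29) reads

$$
\frac\rho{m^2}=z^3\left[\alpha_0|Z|^2+2\alpha_1\operatorname{Re}(Z^2)+\frac{b\beta}{m^2}(\operatorname{Re}Z)^2\right].
$$

The two estimates on $Z$ therefore imply, uniformly on $(0,1]$,

$$
\frac\rho{m^2}=z^3\left[\alpha_0+2\alpha_1\cos(2mz+2\delta)\right]+O(1/m). \tag{35}
$$

Together with (32) and (33), they also show that the total variation of $\rho/m^2$ is $O(m)$.

### B. Asymptotic DCE-Regge trajectories

Let $G(q)=\int_0^1z^3e^{-iqz}dz$. It obeys $|G(q)|\le G(0)$ and $|G(q)|\le C/(1+|q|)$, and $g=|G|^2/G(0)^2$. Eq. (35) and Plancherel's theorem give

$$
\frac{F(q)}{m^2}=\sum_{l=-1}^1\alpha_l\,e^{2il\delta}\,G(q-2lm)+R(q),\qquad\|R\|_\infty+\|R\|_2=O(1/m). \tag{36}
$$

The transform thus consists of three peaks of fixed shape, centered at $0$ and $\pm2m$. Divide the real line into $I_{-1}=(-\infty,-m)$, $I_0=[-m,m]$, and $I_1=(m,\infty)$. On each $I_l$ the other two peaks are $O(1/m)$, so $\sup|F|/m^2=\alpha G(0)+O(1/m)$.

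Define $\tilde g(q)=p_l\,g(q-2lm)$ on $I_l$. The product of the moduli of two different peaks has integral $O(\ln m/m)$. The squared modulus of a peak has integral $O(1/m)$ outside its own interval. The terms containing $R$ contribute $O(1/m)$ by the Cauchy–Schwarz inequality. Therefore

$$
\|\hat g-\tilde g\|_1=O\!\left(\frac{\ln m}m\right),\qquad
0\le\hat g,\ \tilde g\le\min\left(1,\frac{Cm^2}{q^2}\right), \tag{37}
$$

where the tail bound on $\hat g$ follows from the total variation bound by integration by parts.

Let $E(s)=-s\ln s$. For $s_1,s_2\in[0,1]$ and $0<\varepsilon\le1/e$,

$$
|E(s_1)-E(s_2)|\le(1+|\ln\varepsilon|)\,|s_1-s_2|+2E(\varepsilon). \tag{38}
$$

Indeed, replacing $s_i$ by $\max(s_i,\varepsilon)$ changes $E$ by at most $E(\varepsilon)$, and $|E'|\le1+|\ln\varepsilon|$ on $[\varepsilon,1]$.

Apply (38) with $\varepsilon=m^{-4}$ on $|q|\le m^3$, and use the tail bound in (37) elsewhere. These regions contribute $O(\ln^2m/m)$ and $O(\ln m/m)$ to $\int|E(\hat g)-E(\tilde g)|\,dq$, respectively. Extending each $I_l$ to the whole line costs another $O(\ln m/m)$. Hence

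$$
{\rm DCE}=\sum_{l=-1}^1\int_{-\infty}^\infty E(p_l\,g)\,dq+O\!\left(\frac{\ln^2m}m\right). \tag{39}
$$

Finally, $E(p_lg)=p_lE(g)-g\,p_l\ln p_l$, and Plancherel's theorem gives $\int g\,dq=32\pi/7$. Restoring $z_m$ and using (25) proves (31). ∎

Eqs. (31) and (39) are the asymptotic DCE-Regge trajectories of the first and second kinds. Their common limit depends on neither the flavor, the spin, the quark masses, nor the dilaton scale. In particular, the DCE is bounded along each tower, and no nonconstant polynomial in $n$ or $m^2$ describes it at all levels.

The conclusion is unchanged if the $n$-independent background energy density is added to that of a mode normalized by $\int\Omega f^2dz=1$. This addition is bounded, has bounded variation, and enters (35) only at order $1/m^2$.

The approach to the limit is expected to begin only when $m^2\gg\beta(0)$, and $\sqrt{\beta(0)}\approx6.7$ GeV already for the $D^*$ family. Theorem 2 therefore neither confirms nor contradicts the DCE values tabulated in Ref. [5] for $n\le5$, which have not been recomputed here.

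## IV. Conclusions

The excited pseudoscalar and axial-vector masses of 4-flavor AdS/QCD interlace at every level and for all parameter values. Like the DCE method, this result takes measured masses as input. It requires no fit, and its bounds are exact within the model.

With the $\chi_{c1}$ assignments of Ref. [5], the $\eta_c(3S)$, $\eta_c(4S)$, and $\eta_c(5S)$ masses lie in 3872–4147, 4147–4286, and 4286–4684 MeV, respectively. The measured $\eta_c(2S)$ and the candidate $\eta_c(3945)$ obey the ordering, whereas the two extrapolated $\eta_c$ masses of Ref. [5] do not.

The large-$n$ form of both kinds of DCE-Regge trajectory has also been derived. The masses grow as $\pi n/z_m$, while the DCE of all four families tends to the same explicit multiple of $1/z_m$.

These are statements about the model, and their application to data assumes that the chosen resonances belong to its towers. They give windows rather than point values, and an upper limit requires a measured partner in the companion family. For the $D^0$ and $D^*$ states with $n\ge4$ and the $\chi_{c1}$ states with $n\ge6$, the data used here give only lower limits, so the estimates of Ref. [5] for these states are not excluded. A direct experimental test is the search for exactly one $0^{-+}$ charmonium state between each pair of consecutive members of the $\chi_{c1}$ tower.
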